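\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{q}[thm]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tG}{\mathtt{G}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Dig}{\mathbf{Digraph}}
\newcommand{\Alg}{R\text{-}\mathbf{Alg}}
\newcommand{\id}{\mathrm{id}}

\title{Functoriality of multipath cohomology via Lie algebra homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multipath cohomology is an invariant of directed graphs with coefficients in an associative algebra. It was introduced by Caputi, Collari and Di Trani, whose main theorem says that it is a bifunctor once the number of vertices is fixed. We give a short, self-contained proof. The simple paths of a digraph span an associative algebra under concatenation, and the multipath complex, signs included, is the multilinear part of the Chevalley--Eilenberg complex of its commutator Lie algebra. The theorem follows because this algebra is functorial. We also deduce their second functoriality theorem, for all digraphs and coefficients in the base ring.
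\end{abstract}

\maketitle

\section{Introduction}

Many cohomology theories of graphs are built by placing a module on each member of a family of sub-graphs, and summing, with signs, the maps given by adding one edge. Chromatic homology~\cite{HGR} is of this kind. So is the \emph{multipath cohomology} of Caputi, Collari and Di Trani~\cite{CCD}, which is based on the path poset of Turner and Wagner~\cite{TW} and allows non-commutative coefficients. The signs, and the order of the tensor factors, come from an ordering of the graph. Morphisms need not respect orderings, and most of the work in proving functoriality goes into controlling these choices.

In this paper we remove the choices. We observe that the sign rule of~\cite{CCD} is what one obtains by expanding $[x,y]=xy-yx$ in the boundary formula of Lie algebra homology. The multipath complex can therefore be written inside an exterior algebra, where no ordering is needed and the induced maps are exterior powers of algebra homomorphisms.

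\subsection{Other approaches}
The proof in~\cite{CCD} goes through poset homology. Its steps are listed in Table~\ref{tab:steps}. It uses isomorphisms between the complexes given by different sign assignments, and for a coherent choice of these it points to Chandler's theory of thin posets~\cite{Cha} -- see \cite[Remark~5.10]{CCD}. The later papers~\cite{CCD2,CCC} work in the same framework. We use no result from any of these papers.

Several ingredients of our argument have precedents. The closest is the complex $Sym^{(p)}_*$ of Ault and Fiedorowicz~\cite{AF,Ault}, which is spanned by products of words, commuting up to sign, in which each letter occurs once. It corresponds to complete digraphs and coefficients in the base ring -- see~\cite{VZ}. A link between a complex of graphs and Lie algebra homology is also known for matching complexes, where the Lie algebra is free two-step nilpotent -- see~\cite{Sigg,Wachs}. For chromatic homology, with commutative coefficients, Baranovsky and Sazdanovi\'c~\cite{BS} handle the signs with an exterior algebra on the edges. We are not aware of an earlier description of the multipath complex in terms of Lie algebras.

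\subsection{Statement of results}
Write $\mathrm{H}^*_\mu(\tG;A)$ for the multipath cohomology of a digraph $\tG$ with coefficients in an $R$-algebra $A$. Let $\Dig$ be the category of digraphs and injective morphisms, and $\Dig(n)$ its full sub-category of digraphs on $n$ vertices. We prove the main theorem of~\cite{CCD}:

\begin{thm}[{\cite[Theorem~1.2]{CCD}}]\label{thm:main}
For every commutative ring $R$ and every $n$, multipath cohomology is a bifunctor
\[
\mathrm{H}_\mu\colon \Dig(n)^{\mathrm{op}}\times\Alg\longrightarrow R\text{-}\mathbf{Mod}^{\mathrm{gr}}
\]
with values in graded $R$-modules.
\end{thm}

The proof has three steps: the classical identity $\partial^2=0$ for Lie algebras (Lemma~\ref{lem:CE}), the identification of the two complexes (Proposition~\ref{prop:model}), and the functoriality of the algebra of paths (Lemma~\ref{lem:functor}). The same description gives the companion result, in which $A=R$ and the number of vertices may vary.

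\begin{thm}[{\cite[Theorem~1.3]{CCD}}]\label{thm:const}
The assignment $(\tG,R)\mapsto \mathrm{H}^*_\mu(\tG;R)$ is a bifunctor
\[
\mathrm{H}_\mu\colon \Dig^{\mathrm{op}}\times\mathbf{Ring}\longrightarrow \mathbf{Ab}^{\mathrm{gr}}
\]
with values in graded Abelian groups.
\end{thm}

In Section~\ref{sec:compare} we check that our induced maps are those of~\cite{CCD}, with the signs made explicit.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{9.4cm}|p{5.2cm}}
Step in \cite{CCD} & Replaced by\\
\hline\hline
The signs anticommute on squares (twelve cases, Appendix~A); the multiplication maps form a functor on the poset (Lemma~4.7, Proposition~4.8); $d^2=0$ (Theorem~3.7) & The Jacobi identity\\
\hline
Uniqueness of sign assignments, via the cohomology of a CW-complex (Subsection~3.2); independence of the ordering (Proposition~4.11); coherence of the resulting isomorphisms (Remark~5.10) & A definition without choices (Definition~\ref{def:K})\\
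\hline
Path-like functors, coefficient systems and short exact sequences (Section~5) & One algebra homomorphism (Lemma~\ref{lem:functor})
\end{tabular}
\vspace{.3cm}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:steps}
\end{table}

\subsection*{Conventions}
Rings are commutative and unital. Algebras are associative, and need not be commutative or flat; their units play no role. Tensor products and exterior powers are taken over the base ring $R$. References to~\cite{CCD} follow the numbering of its arXiv version.

\section{Basic notions}\label{sec:notions}

In this section we fix the language of paths and multipaths, and recall the chain complex of a Lie algebra.

\subsection{Digraphs and multipaths}
A \emph{digraph} $\tG$ consists of a finite set $V(\tG)$ of vertices and a set $E(\tG)$ of ordered pairs of distinct vertices, the edges. A \emph{morphism} $\phi\colon\tG'\to\tG$ is an injective map $V(\tG')\to V(\tG)$ taking edges to edges. In particular, the morphisms of $\Dig(n)$ are bijective on vertices.

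\begin{defn}
A \emph{path} of $\tG$ is a non-empty word $v_1\cdots v_r$ of distinct vertices with $(v_i,v_{i+1})\in E(\tG)$ for all $i<r$. A \emph{multipath} is a set of paths in which every vertex of $\tG$ occurs exactly once.
\end{defn}

We write $pq$ for the concatenation of two words, and let morphisms act on words letter by letter. If $p$ and $q$ are non-empty and $pq$ is a path, then $p$ and $q$ are paths.

A multipath is the same as a spanning sub-graph whose components are single vertices or simple directed paths. If $\tG$ has $n$ vertices, a multipath with $i$ edges consists of $n-i$ paths. To enlarge a multipath by one edge is to replace two of its paths $p,q$ by $pq$, provided that $pq$ is a path.

\subsection{Lie algebra homology}
Let $\fg$ be a Lie algebra over $R$. The \emph{Chevalley--Eilenberg boundary}~\cite{CE} on the exterior algebra $\Lambda\fg$ is zero on $\Lambda^0\fg$, and otherwise is given by
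\begin{equation}\label{eq:CE}
\partial(x_0\wedge\dots\wedge x_k)=\sum_{0\le i<j\le k}(-1)^{j+1}\,
x_0\wedge\dots\wedge\underbrace{[x_i,x_j]}_{\text{position }i}\wedge\dots\wedge\widehat{x_j}\wedge\dots\wedge x_k ,
\end{equation}
where the hat marks an omitted factor. This form of the boundary, and the following lemma, are standard -- see \cite[Chapter~10]{Loday}. We include the usual proof for completeness.

\begin{lem}\label{lem:CE}
The map $\partial$ is well defined, and $\partial^2=0$. For every homomorphism $h$ of Lie algebras, $\Lambda h$ commutes with $\partial$.
\end{lem}

\begin{proof}
The $(i,j)$-term of \eqref{eq:CE} equals $(-1)^{i+j+1}[x_i,x_j]$ wedged with the remaining factors in their order. Suppose $x_m=x_{m+1}$. The terms for which $\{i,j\}$ contains both or neither of $m,m+1$ vanish, and the others cancel in pairs under the exchange of $m$ and $m+1$. So the right-hand side of \eqref{eq:CE} is alternating, and $\partial$ is well defined. That it commutes with $\Lambda h$ is clear from the formula.

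For $z\in\fg$, let $\theta_z$ be the derivation of $\Lambda\fg$ extending $x\mapsto[x,z]$. The Jacobi identity reads $\theta_z[x,x']=[\theta_zx,x']+[x,\theta_zx']$, so $\theta_z$ commutes with $\partial$. Separating the terms with $j=k$ in \eqref{eq:CE} gives
\begin{equation}\label{eq:rec}
\partial(y\wedge z)=\partial y\wedge z+(-1)^{k+1}\theta_z y\qquad\text{for } y\in\Lambda^k\fg .
\end{equation}
Therefore
\[
\partial^2(y\wedge z)=\partial^2y\wedge z+(-1)^k(\theta_z\partial y-\partial\theta_z y)=\partial^2y\wedge z ,
\]
and $\partial^2=0$ by induction on $k$.
\end{proof}

\section{Multipath cohomology}\label{sec:multipath}

The aim of this section is to find the multipath complex inside a Chevalley--Eilenberg complex. Throughout, $\tG$ is a digraph with $n$ vertices and $A$ is an $R$-algebra.

\subsection{The multipath complex}
We recall the definition from \cite[Subsection~4.1]{CCD}. Order the vertices of $\tG$, and list the paths $p_0,\dots,p_k$ of each multipath $\tH$ in the order of their least vertices. Let $\cF(\tH)=A^{\otimes(k+1)}$, with one factor for each path, and set
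\[
C^i_\mu(\tG;A)=\bigoplus_{\tH\text{ with }i\text{ edges}}\cF(\tH).
\]
Suppose that $p_sp_t$ is a path, and let $\tH'$ be the multipath obtained from $\tH$ by this concatenation. In the list for $\tH'$ the path $p_sp_t$ has position $\min(s,t)$, and the other paths keep their relative order. Accordingly, let $\mu_{s,t}\colon\cF(\tH)\to\cF(\tH')$ replace the two factors $a_s,a_t$ of $a_0\otimes\dots\otimes a_k$ by the single factor $a_sa_t$ in position $\min(s,t)$. On $\cF(\tH)$ put
\begin{equation}\label{eq:d}
d=\sum_{(s,t)\,:\ p_sp_t\text{ is a path}}(-1)^{\sigma(s,t)}\mu_{s,t},
\qquad
\sigma(s,t)=\begin{cases}t+1&\text{if }s<t,\\ s&\text{if }s>t.\end{cases}
\end{equation}
The function $\sigma$ is the one called $\sigma_{\mathrm e}$ in~\cite{CCD}.

\begin{defn}[\cite{CCD}]
The \emph{multipath cohomology} $\mathrm{H}^*_\mu(\tG;A)$ is the cohomology of $(C^*_\mu(\tG;A),d)$.
\end{defn}

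We do not assume that $d^2=0$, or that the result is independent of the ordering. Both facts will follow from Proposition~\ref{prop:model}.

\subsection{The algebra of simple paths}
Take a copy $Ap$ of $A$ for each path $p$ of $\tG$, and define
\[
L(\tG;A)=\bigoplus_{p}Ap,\qquad
(ap)(bq)=\begin{cases}(ab)\,pq&\text{if $pq$ is a path,}\\ 0&\text{otherwise.}\end{cases}
\]
This product is associative: both bracketings of $(ap)(bq)(cr)$ give $(abc)\,pqr$ if $pqr$ is a path, and zero otherwise. Hence $L(\tG;A)$ is a Lie algebra under $[x,y]=xy-yx$.

\begin{defn}\label{def:K}
The \emph{multilinear part} $K(\tG;A)$ of $\Lambda L(\tG;A)$ is the span of the products $a_0p_0\wedge\dots\wedge a_kp_k$ in which every vertex of $\tG$ occurs exactly once. We write $K^i(\tG;A)$ for its component in $\Lambda^{n-i}L(\tG;A)$.
\end{defn}

Concatenation does not change how often a vertex occurs, so $\partial$ maps $K^i$ to $K^{i+1}$. Thus $(K^*(\tG;A),\partial)$ is a cochain complex, and its definition involves no ordering.

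\begin{prop}\label{prop:model}
For every ordering of $V(\tG)$, the map $\Psi\colon C^*_\mu(\tG;A)\to K^*(\tG;A)$ given on $\cF(\tH)$ by
\[
\Psi(a_0\otimes\dots\otimes a_k)=a_0p_0\wedge\dots\wedge a_kp_k
\]
is an isomorphism of graded modules, and $\Psi d=\partial\Psi$.
\end{prop}

\begin{proof}
For arbitrary $R$-modules $X$ and $Y$, the wedge product is an isomorphism $\Lambda X\otimes\Lambda Y\to\Lambda(X\oplus Y)$ \cite[Chapter~III, \S7]{Bou}. Hence
\[
\Lambda L(\tG;A)\cong\bigoplus_{(m_p)}\ \bigotimes_p\Lambda^{m_p}(Ap),
\]
where $(m_p)$ ranges over the families of non-negative integers indexed by paths. Every vertex occurs exactly once in a summand precisely when $(m_p)$ is the indicator function of a multipath $\tH$, and $\Psi$ identifies $\cF(\tH)$ with that summand. So $\Psi$ is an isomorphism.

Now apply \eqref{eq:CE} to $a_0p_0\wedge\dots\wedge a_kp_k$. For $i<j$, the $(i,j)$-term omits the factor in position $j$ and has, in position $i$, the element
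\[
(-1)^{j+1}[a_ip_i,a_jp_j]=(-1)^{j+1}(a_ia_j)\,p_ip_j+(-1)^{j}(a_ja_i)\,p_jp_i ,
\]
where a word that is not a path counts as zero. Since $\sigma(i,j)=j+1$ and $\sigma(j,i)=j$, these are the terms $(s,t)=(i,j)$ and $(s,t)=(j,i)$ of \eqref{eq:d}.
\end{proof}

\begin{example}
For the linear graph $u\to v\to w$ we have
\[
\partial(au\wedge bv\wedge cw)=(ab)\,uv\wedge cw-au\wedge(bc)\,vw ,
\]
and a second application of $\partial$ gives $\bigl((ab)c-a(bc)\bigr)uvw=0$. For the digon on the vertices $u,v$ both terms of the commutator survive, and $\partial(au\wedge bv)=(ab)\,uv-(ba)\,vu$.
\end{example}

\section{Functorial properties}\label{sec:functoriality}

In this section we prove the two theorems of the introduction.

\subsection{Coefficients in an algebra}
Given a morphism $\phi\colon\tG'\to\tG$ and a homomorphism $f\colon A\to B$ of $R$-algebras, define $L(\phi,f)\colon L(\tG;A)\to L(\tG';B)$ by
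\[
L(\phi,f)(ap)=\begin{cases}f(a)\,p'&\text{if $p=\phi(p')$ for a path $p'$ of $\tG'$,}\\ 0&\text{otherwise.}\end{cases}
\]
There is at most one such $p'$, because $\phi$ is injective.

\begin{lem}\label{lem:functor}
These maps make $L$ a functor from $\Dig^{\mathrm{op}}\times\Alg$ to Lie algebras over $R$.
\end{lem}

\begin{proof}
Compare the image of $(ap)(bq)$ with the product of the images of $ap$ and $bq$. If $p=\phi(p')$ and $q=\phi(q')$ for words such that $p'q'$ is a path of $\tG'$, then both equal $f(a)f(b)\,p'q'$. Otherwise both vanish. So $L(\phi,f)$ preserves products, and hence commutators.

Clearly $L(\id,\id)=\id$. For $\psi\colon\tG''\to\tG'$ and $g\colon B\to B'$, both $L(\psi,g)\circ L(\phi,f)$ and $L(\phi\psi,gf)$ send $ap$ to $gf(a)\,p''$ if $p=\phi\psi(p'')$ for a path $p''$ of $\tG''$, and to zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
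By Lemmas~\ref{lem:CE} and~\ref{lem:functor}, the assignment $(\tG,A)\mapsto(\Lambda L(\tG;A),\partial)$ is a functor to complexes. If $\phi$ is bijective on vertices, then $\Lambda L(\phi,f)$ sends a product in which every vertex occurs once to another such product with the same number of factors, or to zero. Hence $K^*$ is a functor from $\Dig(n)^{\mathrm{op}}\times\Alg$ to cochain complexes. By Proposition~\ref{prop:model}, its cohomology is $\mathrm{H}^*_\mu$.
\end{proof}

\subsection{Coefficients in the base ring}
When $A=R$, every $\cF(\tH)$ is $R$ and every $\mu_{s,t}$ is the identity, so $C^*_\mu(\tG;R)=C^*_\mu(\tG;\bZ)\otimes_\bZ R$. We may therefore work over $\bZ$. The only new point is the order of the vertices missed by a morphism. To make it irrelevant we twist by an orientation of the vertex set, a device familiar from graph complexes -- see, e.g.,~\cite{CV}.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
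Let $D(\tG)\cong\bZ$ be the top exterior power of the free Abelian group on $V(\tG)$, and put
\[
\widetilde K(\tG)=K(\tG;\bZ)\otimes D(\tG),
\]
with differential $\partial\otimes\id$. By Proposition~\ref{prop:model} this complex is isomorphic to $C^*_\mu(\tG;\bZ)$. It is a direct sum of infinite cyclic groups, one for each multipath. Give it the inner product for which generators of these groups form an orthonormal basis; their signs do not matter.

Given $\phi\colon\tG'\to\tG$, list the vertices $w_1,\dots,w_m$ outside its image, and set $w=w_1\wedge\dots\wedge w_m$. Reading each $w_j$ once as a path and once as a vertex, define the degree-preserving linear map
\[
\phi_!\colon\widetilde K(\tG')\to\widetilde K(\tG),\qquad
y\otimes\omega\longmapsto\bigl(\phi(y)\wedge w\bigr)\otimes\bigl(\phi(\omega)\wedge w\bigr).
\]
Since $w$ appears twice, $\phi_!$ does not depend on the order of the list. The vertices missed by a composite $\phi\psi$ can be listed as the images of those missed by $\psi$, followed by those missed by $\phi$. Hence $(\phi\psi)_!=\phi_!\psi_!$. The transposes $\phi^*$ of the maps $\phi_!$ thus satisfy $(\phi\psi)^*=\psi^*\phi^*$ and $\id^*=\id$.

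It remains to see that $\phi^*$ is a cochain map. Factor $\phi$ as
\[
\tG'\xrightarrow{\ \alpha\ }\tG_\phi\xrightarrow{\ \beta\ }\tG ,
\]
where $\tG_\phi$ has vertex set $V(\tG)$ and edge set $\phi(E(\tG'))$. The map $\beta^*$ keeps the summands given by multipaths of $\tG_\phi$ and kills the others. So it is the restriction of $\Lambda L(\beta,\id)\otimes\id$, and is a cochain map.

The vertices $w_j$ are isolated in $\tG_\phi$. Therefore $\alpha_!$ takes an orthonormal basis to an orthonormal basis, and $\alpha^*=\alpha_!^{-1}$. For the same reason $\theta_{w_j}=0$ on $\Lambda L(\tG_\phi;\bZ)$, so \eqref{eq:rec} gives $\partial(\alpha(y)\wedge w)=\alpha(\partial y)\wedge w$. Hence $\alpha_!$ is a cochain map, and so are $\alpha^*$ and $\phi^*=\alpha^*\beta^*$.

The cohomology of $\widetilde K(\tG)\otimes_\bZ R$ is the required bifunctor.
\end{proof}

\section{Comparison with the poset approach}\label{sec:compare}

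The proofs are now complete. In this section we relate the construction to the maps, signs and coefficients used in~\cite{CCD}.

\begin{rem}[The induced maps]
Read the maps of Theorem~\ref{thm:main} through $\Psi$. An algebra homomorphism $f$ acts on each $\cF(\tH)$ as $f\otimes\dots\otimes f$. The inclusion of a spanning sub-graph $\tG'\subseteq\tG$, with the same ordering, acts as the projection onto the summands given by multipaths of $\tG'$. These are exactly the maps of \cite[Proposition~5.2 and Lemma~5.13]{CCD}.

Every morphism of $\Dig(n)$ is an isomorphism followed by such an inclusion. An isomorphism acts on $\cF(\tH)$ by the permutation of the tensor factors that puts the relabelled paths back in order, multiplied by the sign of that permutation. This is an explicit and coherent choice of the isomorphisms left unspecified in \cite[Remark~5.10]{CCD}.

One may also use $K(\tG;A)\otimes_\bZ D(\tG)$ in Theorem~\ref{thm:main}, letting $\phi$ act on the second factor through $\phi^{-1}$. This multiplies the map induced by $\phi$ by the sign of $\phi$ as a bijection of ordered sets. With this normalisation, the maps of the two theorems agree on $\Dig(n)$ when $A=R$.
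\end{rem}

\begin{rem}[Other signs]
A \emph{sign assignment} attaches an element of $\bZ/2$ to each enlargement of a multipath by one edge, so that the sums along the two ways of adding a pair of edges differ by $1$. The identity $d^2=0$ for $A=R=\bZ$ says precisely that $\sigma$ is a sign assignment. This recovers the result of \cite[Appendix~A]{CCD}.

Any other sign assignment $\epsilon$, as allowed in~\cite{CCD2}, gives an isomorphic complex, by the diamond moves of~\cite{Cha}. Indeed, build $\tH$ from the edgeless multipath one edge at a time, and let $\eta(\tH)$ be the sum of $\sigma+\epsilon$ along the way. Exchanging two consecutive edges changes this sum by $1+1=0$, so $\eta$ is well defined. Multiplication by $(-1)^{\eta(\tH)}$ on $\cF(\tH)$ is the isomorphism.
\end{rem}

\begin{rem}[Bimodules]
In~\cite{CCD} the path containing the least vertex $v_0$ may carry an $(A,A)$-bimodule $M$ in place of $A$. To cover this case, use the summand $Mp$ in $L$ whenever $p$ contains $v_0$. The concatenation of two such paths is never a path, so the product is still defined, and it is associative by the bimodule axioms. Proposition~\ref{prop:model} and the proof of Theorem~\ref{thm:main} then hold unchanged, for morphisms preserving the base vertex and compatible homomorphisms of algebras and bimodules.
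\end{rem}

\section{Open questions}\label{sec:questions}

Only a small part of $\Lambda L(\tG;A)$ was used above.

\begin{q}[Higher multiplicities]
The complex $\Lambda L(\tG;A)$ splits according to how many times each vertex occurs. By Proposition~\ref{prop:model}, the summands in which no vertex is repeated are the multipath complexes of the induced sub-graphs of $\tG$. Which properties of $\tG$ does the homology of the remaining summands detect?
\end{q}

\end{document}
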